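\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\let\epsilon=\varepsilon
\let\phi=\varphi
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\bd}{\bar d}
\newcommand{\be}{\bar e}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Tur\'an number of large clique packings in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete multipartite graph on $n$ vertices. For all part sizes and all $k<s\le n$, we determine the maximum number of edges of a subgraph of $K$ in which no $k$ disjoint cliques cover $s$ vertices. We use this to find the exact Tur\'an number of $k$ disjoint copies of $K_t$ in $K$ when $k$ is as large as $n/t$. For every $t$ we settle the range $kt\le n/2$, provided that each part is a small fraction of $K$. For large $t$ we settle the range $kt\ge(1/2+\delta)n$ when the parts are small compared with $k$, and almost perfect packings when the parts have size at most $(1-\delta)k$.
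\end{abstract}

\maketitle

\section{Introduction}

For graphs $K$ and $F$, let $\ex(K,F)$ be the largest number of edges in a subgraph of $K$ with no copy of $F$. We write $kK_t$ for the union of $k$ vertex-disjoint cliques of order $t$. Tur\'an's theorem gives $\ex(K_n,K_t)$, and Moon~\cite{Moon} and Simonovits~\cite{Sim} found $\ex(K_n,kK_t)$ when $n$ is large compared with $k$ and $t$. The problem is much harder when the cliques must cover a large proportion of the vertices, because the extremal graph changes several times as $k$ grows. Erd\H os and Gallai~\cite{EG} solved it for $t=2$. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} solved it for $t=3$ and large $n$, and Hou, Hu, Liu and Zhang~\cite{HHLZ} solved it asymptotically for $t=4$. See also~\cite{AF} for perfect packings and~\cite{KPXZ,KPZ} for at most four cliques.

This paper is about multipartite host graphs. Throughout, $K$ is the complete $r$-partite graph with parts $V_1,\dots,V_r$ of sizes $n_1\ge\dots\ge n_r\ge1$, and $n=\sum n_i$. For $j\ge1$ and $0\le s\le n$, define
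\[
\phi_j(s):=\min\Big\{\sum_{l=1}^j e(K[W_l]) : W_1,\dots,W_j\subseteq V(K)\text{ are disjoint and }\sum_{l=1}^j|W_l|=s\Big\}.
\]
Thus $\phi_j(s)$ is the least number of edges whose deletion makes some $s$ vertices of $K$ span a $j$-partite graph. By concavity, the minimum is attained by distributing whole parts, and at most one piece of a further part, among the sets $W_l$. The multipartite form of Tur\'an's theorem is due to Bollob\'as, Erd\H os and Straus.

\begin{thm}\cite{BES}\label{thm:BES}
For $t\ge2$ we have $\ex(K,K_t)=e(K)-\phi_{t-1}(n)$.
\end{thm}

De Silva, Heysse, Kapilow, Schenfisch and Young found $\ex(K,kK_t)$ for $r=t$ and asked about hosts with more parts.

\begin{problem}\cite{DHKSY}\label{prob}
What is $\ex(K,kK_t)$ for $r>t$?
\end{problem}

Han and Zhao~\cite{HZ} answered this for $r=4$ and $t=3$ when the parts are large in terms of $k$, and conjectured the answer for all $r$ and $t$. Chen, Lu and Yuan~\cite{CLY} proved their conjecture: for fixed $r,t,k$ and large $n_{t-1}$,
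\begin{equation}\label{eq:HZ}
\ex(K,kK_t)=e(K)-\phi_{t-1}(n-k+1).
\end{equation}
In these results the forbidden graph occupies a vanishing proportion of the host. We study Problem~\ref{prob} for packings of any size, up to perfect ones.

There are two natural constructions. Let $m=n-kt+1$. First, choose disjoint sets $W_1,\dots,W_j$ of total size $m+jk$ and delete the edges inside each of them. A clique now has at most $j$ vertices in $\bigcup W_l$, so any $k$ cliques leave $m$ vertices uncovered. The cheapest choice deletes
\[
\Phi(k,m):=\min\{\phi_j(m+jk): j\ge1,\ m+jk\le n\}
\]
edges, and the term $j=t-1$ is the one in~\eqref{eq:HZ}. Second, delete edges so that some $m$ vertices lie in no copy of $K_t$. Let $\Psi(m)$ be the least number of deletions that achieves this; for $K=K_n$ it was determined in~\cite{ABHP2}.

\begin{thm}\label{thm:main}
For every $0<\delta\le1/2$ there is $\epsilon>0$, and for every $t\ge3$ there is $\epsilon_t>0$, such that the following holds. Let $1\le k\le n/t$ and $m=n-kt+1$. Then
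\[
\ex(K,kK_t)=e(K)-\min\{\Phi(k,m),\Psi(m)\}
\]
under each of the following assumptions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t\ge1/\epsilon$, $n_1\le(1-\delta)k$ and $kt\ge(1-\epsilon)n$;
\item $t\ge1/\epsilon$, $n_1\le\epsilon k$ and $kt\ge(1/2+\delta)n$;
\item $n_1\le\epsilon_tn$ and $kt\le n/2$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)} the minimum equals $\Phi(k,m)$ whenever $m>400k/(\delta t)$. In \textup{(iii)} it equals $\phi_{t-1}(n-k+1)$.
\end{thm}

So if $t$ is large and the host has many parts of comparable size, Problem~\ref{prob} is solved exactly for every $k$ outside the interval $n/2<kt<(1/2+\delta)n$. Some such interval must be excluded, as we explain in the last section. For a balanced host, (ii) needs only $r=O_\delta(t)$ parts, and (i) needs only $r\ge(1+O(\delta))t$. In (ii) the best $j$ is close to $m/k$ once this ratio is large, so the extremal graph changes about $t$ times as $k$ varies.

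The main ingredient is the following result, in which only the total order of the cliques is prescribed. It holds without any restriction on the parameters.

\begin{thm}\label{thm:cover}
Let $k,m\ge1$ and $m+k\le n$. The maximum number of edges of a spanning subgraph of $K$ in which every $k$ cliques leave at least $m$ vertices uncovered is $e(K)-\Phi(k,m)$.
\end{thm}

For $k=1$ this is Theorem~\ref{thm:BES}. It also determines $\ex(K,kK_t)$ for $r=t$, where no clique has more than $t$ vertices. For $K=K_n$ it gives the fewest edges in a graph with no large $k$-colorable induced subgraph; Alon, Kahn and Seymour~\cite{AKS} studied the analogous question for degenerate subgraphs.

We prove Theorem~\ref{thm:cover} by building a partition into cliques one part at a time, and then rounding this process backwards into sets $W_1,\dots,W_j$. To obtain Theorem~\ref{thm:main} we must make the cliques equal in size. We first delete vertices and copies of $K_t$ of low degree, in the spirit of the progressive induction in~\cite{Sim,HZ}. We then use the digraph of movable vertices from the proof of the Hajnal--Szemer\'edi theorem in~\cite{KK}, which was applied to Tur\'an numbers in~\cite{KPXZ,KPZ}.

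\medskip
\noindent\textbf{Notation.}
Cliques are regarded as vertex sets and may be empty. A \emph{hole} of a subgraph $G$ of $K$ is an edge of $K[V(G)]$ that is not in $G$, and $h(G)$ is the number of holes. Let $\be(G)=\binom{|G|}2-e(G)$. We count each vertex as one of its own non-neighbors, so $v$ has $\bd(v):=|G|-d(v)$ non-neighbors, and we put $\bd(A)=\sum_{v\in A}\bd(v)$. Let $x^+=\max\{x,0\}$. We write $\alpha\ll\beta$ when $\alpha>0$ is sufficiently small in terms of $\beta$ and the constants chosen before it.

\section{Proof of Theorem~\ref{thm:cover}}

For a family $\cR$ of disjoint cliques and $l\ge0$, let $C_l(\cR)=\sum_{R\in\cR}\min\{|R|,l\}$. We prove the following stronger statement.

\begin{thm}\label{thm:key}
Every spanning subgraph $G$ of $K$ has a partition $\cR$ into at most $\max_v\bd(v)$ cliques such that $\phi_j(C_j(\cR))\le h(G)$ for all $j\ge1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
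The lower bound is the first construction in the introduction. Suppose that every $k$ cliques of $G$ leave $m$ vertices uncovered. Let $R_1,R_2,\dots$ be the cliques given by Theorem~\ref{thm:key}, in non-increasing order of size, and let $j=|R_{k+1}|\ge1$. Then $C_j(\cR)=jk+\sum_{i>k}|R_i|\ge jk+m$. Since $\phi_j$ is non-decreasing, $h(G)\ge\phi_j(m+jk)\ge\Phi(k,m)$.
\end{proof}

To prove Theorem~\ref{thm:key}, we construct partitions $\cR_i$ of $V_1\cup\dots\cup V_i$ into cliques, starting with $\cR_0=\emptyset$. For $v\in V_i$, let $b(v)$ be the number of its non-neighbors in $V_1\cup\dots\cup V_{i-1}$. Then $h(G)=\sum_vb(v)$.

The next two lemmas concern a single step $i$. Write $C_l=C_l(\cR_{i-1})$, and let $c_l=C_l-C_{l-1}$ be the number of cliques of $\cR_{i-1}$ with at least $l$ vertices. Let $b_1\ge\dots\ge b_{n_i}$ be the values of $b$ on $V_i$, and let $b_0=\infty$. For $l\ge1$ and $0\le g\le n_i$, define
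\[
F_l(g):=g+\min\{C_l,\,C_{l-1}+b_g\}=C_l+g-(c_l-b_g)^+\quad\text{and}\quad M_l:=\max_gF_l(g).
\]

\begin{lem}\label{lem:forward}
We can choose $\cR_i$ so that $C_l(\cR_i)\le M_l$ for all $l\ge1$.
\end{lem}

\begin{proof}
List the cliques of $\cR_{i-1}$ in non-increasing order of size, followed by $n_i$ empty cliques. Join $v\in V_i$ to a listed clique $R$ if $R\cup\{v\}$ is a clique. Scan the list, and match each clique by an augmenting path whenever this is possible. For every $x$, the resulting matching covers as many of the first $x$ cliques as any matching does. It covers $V_i$ because of the empty cliques. We obtain $\cR_i$ by adding each vertex of $V_i$ to its partner and discarding empty cliques.

Any $g\ge1$ vertices of $V_i$ include one with $b(v)\le b_g$, which is joined to at least $(x-b_g)^+$ of the first $x$ cliques. By the defect form of Hall's theorem, at most $\max_g\{g-(x-b_g)^+\}$ vertices are matched outside the first $x$ cliques. For $x=c_l$, the number of these vertices is exactly $C_l(\cR_i)-C_l$.
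\end{proof}

In this step several of the numbers $c_l$ may grow. The next lemma shows that we lose nothing by increasing only one of them. This is what allows us to keep each part $V_i$ within a single set $W_l$.

\begin{lem}\label{lem:round}
Let $x_1\ge\dots\ge x_j\ge0$ be integers with $x_1+\dots+x_l\le M_l$ for all $l\in[j]$, and let $w_1\le\dots\le w_j$ be reals. Then there are integers $0\le z\le n_i$, $a\in[j]$ and $c'_1\ge\dots\ge c'_j\ge0$, with $c'_l\le c_l$ for all $l$, such that the following holds. If $y_1\ge\dots\ge y_j$ is obtained from $c'_1,\dots,c'_j$ by adding $z$ to $c'_a$ and sorting, then $\sum y_l=\sum x_l$ and
\begin{equation}\label{eq:round}
zc'_a+\sum_{l=1}^jw_ly_l\le\sum_{g=1}^{n_i}b_g+\sum_{l=1}^jw_lx_l.
\end{equation}
\end{lem}

\begin{proof}
Let $X=\sum x_l$, and let $q\in[j]$ be minimal with $M_q\ge X$. Let $g_l$ be the smallest maximizer of $F_l$, and put $g_0=0$. For $g<g'$, the difference $F_l(g')-F_l(g)$ is non-decreasing in $l$, because $b_{g'}\le b_g$ and $c_l$ is non-increasing. Hence $g_0\le g_1\le g_2\le\cdots$. Let $z$ be the least integer with $z\ge g_{q-1}$ and $F_q(z)\ge X$; it exists because $g_q$ has both properties. We claim that
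\begin{equation}\label{eq:trunc}
z\le X\quad\text{and}\quad\min\{C_l,\,C_{l-1}+b_{g_l}\}\le X-z\quad\text{for }1\le l<q.
\end{equation}
If $z>g_{q-1}$, then $F_q(z-1)<X$ gives $C_{q-1}\le X-z$, which suffices. If $z=g_{q-1}$ and $q\ge2$, then $F_{q-1}(z)<X$ gives the inequality for $l=q-1$. This implies $C_{q-2}\le X-z$ and hence the other inequalities. If $z=g_{q-1}$ and $q=1$, then $z=0$ and there is nothing to prove.

Put $C'_l=\min\{C_l,X-z\}$ and $c'_l=C'_l-C'_{l-1}$. The sequence $c'_l$ is non-increasing and $c'_l\le c_l$. From $F_q(z)\ge X$ we obtain $C'_q=X-z$ and $c'_q\le b_z$. By~\eqref{eq:trunc},
\begin{equation}\label{eq:Ml}
M_l=g_l+\min\{C'_l,\,C'_{l-1}+b_{g_l}\}=C'_l+g_l-(c'_l-b_{g_l})^+\quad\text{for }1\le l<q.
\end{equation}

We shall choose $a\in[q]$ at random so that $\E(zc'_a)\le\sum_{g\ge1}b_g$ and the partial sums $Y_l=y_1+\dots+y_l$ satisfy $\E Y_l\ge M_l$ for $l<q$. Since $Y_l=X$ for $l\ge q$, we then have $\E Y_l\ge x_1+\dots+x_l$ for all $l$. In view of the identity
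\[
\sum_{l=1}^jw_ly_l=w_jX-\sum_{l<j}(w_{l+1}-w_l)Y_l,
\]
inequality~\eqref{eq:round} holds in expectation, and therefore for some $a$.

If $z=0$, then $g_l=0$ and $Y_l=C'_l=M_l$ for $l<q$, so any $a$ will do. Otherwise pick $g\in[z]$ uniformly. As $b_g\ge c'_q$, we can then pick $a$ at random from at most two consecutive indices in $[q]$ so that $\E(c'_a\mid g)=\min\{b_g,c'_1\}$. This gives $\E(zc'_a)\le b_1+\dots+b_z$.

Fix $l<q$. We always have both $Y_l\ge C'_l$ and $Y_l\ge C'_l+z-(c'_l-c'_a)^+$. The function $x\mapsto(c'_l-x)^+$ is affine between consecutive terms of the sequence $c'$, so $\E\big((c'_l-c'_a)^+\mid g\big)=(c'_l-b_g)^+$. Using the second bound on $Y_l$ when $g\le g_l$ and the first otherwise, we get
\[
\E Y_l\ge C'_l+\frac{g_l}z\big(z-(c'_l-b_{g_l})^+\big)\ge M_l,
\]
by~\eqref{eq:Ml} and $g_l\le z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Construct $\cR_1,\dots,\cR_r$ by Lemma~\ref{lem:forward}, and let $\cR=\cR_r$. In each step $M_1\le\max\{C_1,n_i+b_1\}$, so $|\cR|=C_1(\cR)\le\max_v\bd(v)$.

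Fix $j$. We show by downward induction on $i=r,\dots,0$ that there are disjoint sets $W_1,\dots,W_j\subseteq V_{i+1}\cup\dots\cup V_r$ and integers $x_1\ge\dots\ge x_j\ge0$ such that $x_1+\dots+x_l\le C_l(\cR_i)$ for all $l\in[j]$,
\begin{equation}\label{eq:back}
\sum_l(x_l+|W_l|)=C_j(\cR)\quad\text{and}\quad\sum_l\big(e(K[W_l])+x_l|W_l|\big)\le\sum_{v\in V_{i+1}\cup\dots\cup V_r}b(v).
\end{equation}
For $i=0$ all the $x_l$ vanish, so this proves the theorem. For $i=r$, take $W_l=\emptyset$ and $x_l=C_l(\cR)-C_{l-1}(\cR)$.

Suppose that the statement holds for some $i\ge1$. By the rearrangement inequality we may assume that $|W_1|\le\dots\le|W_j|$. By Lemma~\ref{lem:forward} we can apply Lemma~\ref{lem:round} with $w_l=|W_l|$. After undoing the sorting by relabeling the sets $W_l$, the left side of~\eqref{eq:round} becomes
\[
zc'_a+z|W_a|+\sum_lc'_l|W_l|.
\]
Now add $z$ vertices of $V_i$ to $W_a$ and replace each $x_l$ by $c'_l$. The first sum in~\eqref{eq:back} is unchanged. The second becomes the old value of $\sum_le(K[W_l])$ plus the displayed quantity, so by~\eqref{eq:round} it grows by at most $\sum_{v\in V_i}b(v)$. As $c'_l\le c_l$ for all $l$, the statement holds for $i-1$.
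\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Both constructions in the introduction are $kK_t$-free, so only the upper bound needs proof. Write $u=n-kt=m-1$. Note that $m+jk\le n$ is equivalent to $j\le t-1$. We distinguish three cases.

\smallskip
\noindent\textbf{Case 1.} Assumption (i) holds.

\noindent\textbf{Case 2.} Assumption (ii) holds and $u\ge\epsilon^*n$, where $\epsilon^*$ is the constant that Case~1 provides for $\delta=1/2$.

\noindent\textbf{Case 3.} Assumption (iii) holds.

\smallskip
If (ii) holds and $u<\epsilon^*n$, then Case~1 applies with $\delta=1/2$, so these cases suffice. We collect the tools in Section~\ref{sec:prep} and treat the cases in Section~\ref{sec:cases}.

\subsection{Preparation}\label{sec:prep}
We start with simple estimates for $\phi_j$.

\begin{fact}\label{fact:phi}
\textup{(a)} We have $s^2/(2j)-n_1s/2\le\phi_j(s)\le s^2/(2j)$.

\textup{(b)} Let $0\le x<m$, $0\le y<k$ and $j\le t-1$. Delete $x+ty$ vertices from $K$, and let $\phi'_j$ refer to the remaining graph. Then
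\[
\phi_j(m+jk)\le\phi'_j\big(m-x+j(k-y)\big)+x(k+m/j)+y(m+jk).
\]
\end{fact}

\begin{proof}
The lower bound follows from $e(K[W])\ge|W|(|W|-n_1)/2$ and convexity. If $W_1,\dots,W_j$ have total size $i$, then adding a vertex to the smallest of them creates at most $i/j$ edges. Repeating this gives both upper bounds.
\end{proof}

The next fact describes what happens when cliques cannot be equalized by moving single vertices (compare~\cite{KK}).

\begin{fact}\label{fact:cut}
Suppose that $G$ is $kK_t$-free and has $k$ disjoint cliques covering at least $kt$ vertices. Then $G$ has $k$ disjoint cliques, divided into nonempty families $\cA$ and $\cB$, such that
\begin{itemize}
\item each member of $\cA$ has at most $t$ vertices, and some member has fewer;
\item each member of $\cB$ has at least $t$ vertices;
\item each vertex outside $\bigcup\cA$ has a non-neighbor in every member of $\cA$.
\end{itemize}
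\end{fact}

\begin{proof}
Among all families of $k$ disjoint cliques covering at least $kt$ vertices, take one minimizing $\sum_Q(t-|Q|)^+$. Some member is \emph{small}, that is, has fewer than $t$ vertices. Hence some member has more than $t$. Draw an arc from $Q$ to $Q'$ if a vertex of $Q$ is adjacent to all of $Q'$. Let $\cA$ consist of the members with a directed path, possibly of length zero, to a small member, and let $\cB$ consist of the others.

Moving one vertex along each arc of a shortest such path enlarges the small member at the expense of the first one. By minimality, no member of $\cA$ has more than $t$ vertices, and no uncovered vertex is adjacent to all of a member of $\cA$. By the definition of $\cA$, neither is any vertex of $\bigcup\cB$.
\end{proof}

We also need a bound that ignores the host graph. Let
\[
f(k,u):=\begin{cases}2ku&\text{if }u\le(t-1)k,\\[2pt] \dfrac{(u+(t-1)k)^2}{2(t-1)}&\text{if }u\ge(t-1)k.\end{cases}
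\]

\begin{lem}\label{lem:crude}
Let $k\ge1$ and $u\ge0$. Every $kK_t$-free graph $G$ on $n=kt+u$ vertices satisfies $\be(G)\ge f(k,u)-n$.
\end{lem}

\begin{proof}
In this proof, degrees and neighbors refer to the complement $H$ of $G$. We first show, by induction on $k+u$, that $e(H)\le(2k-1)u$ forces $k$ disjoint independent $t$-sets in $H$. This proves the lemma for $u\le(t-1)k$.

Every integer $a$ satisfies $\binom a2\ge(2k-1)(a-k)$. By Tur\'an's theorem, an $n$-vertex graph with no independent $t$-set therefore has at least $(2k-1)(u+k)$ edges. This settles $k=1$, and $u=0$ is trivial. Let $k\ge2$ and $u\ge1$, and add edges until $e(H)=(2k-1)u$. If a vertex has degree at least $2k-1$, or an independent $t$-set has degree sum at least $2u$, we delete it and use induction.

So assume that all degrees are at most $2k-2$, and take an independent $t$-set $T$ with the largest degree sum $\sigma$, where $\sigma<2u$. Let $d$ be the least degree in $T$. For $v\in T$, let $P_v$ consist of $v$ and the vertices whose only neighbor in $T$ is $v$. Let $P$ be the set of vertices with at least two neighbors in $T$. By the choice of $T$, the vertices of $P_v$ have degree at most $d(v)$, and those outside $P\cup\bigcup P_v$ have degree at most $d$. Since $|P_v|\le2k-1$, we have $|P_v|\le k+(|P_v|-1)/2$. Moreover, $\sum_v(|P_v|-1)+2|P|\le\sigma$. Hence
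\begin{align*}
2e(H)&\le nd+\sum_{v\in T}|P_v|(d(v)-d)+|P|(2k-2-d)\\
&\le nd+k(\sigma-td)+\frac\sigma2(2k-2-d)\le k\sigma+(2k-2)u<2e(H),
\end{align*}
a contradiction.

Now let $u>(t-1)k$ and $\ell=\lfloor(n-k)/(t-1)\rfloor$. The Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph of maximum degree less than $\ell$ has a proper $\ell$-coloring whose classes differ in size by at most one. Such a coloring of $\ell(t-1)+k$ vertices of $H$ would have $k$ classes of size $t$. So $H$ has a vertex of degree at least $\ell\ge f(k,u)-f(k,u-1)-1$. We delete it and use induction on $u$.
\end{proof}

Our last tool equalizes cliques in a graph that is nearly extremal in Lemma~\ref{lem:crude} and satisfies the corresponding local degree bounds.

\begin{lem}\label{lem:balance}
Let $\gamma\ll\kappa<1$. Let $G$ be a graph on $N$ vertices, and let $\Delta$ and $S$ be reals such that
\begin{enumerate}[label=\textup{(\alph*)}]
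\item $\bd(v)\le\Delta$ for every vertex $v$, and $\bd(T)\le S$ for every copy $T$ of $K_t$;
\item $S\le(1-\kappa)N$ and $(1+\kappa)N\le t\Delta\le4N$;
\item $\bd(V(G))\ge(1-3\gamma)\Delta S$.
\end{enumerate}
Assume also one of the following:
\begin{enumerate}[label=\textup{(d\arabic*)}]
\item $S+t\Delta\ge(2+\kappa)N$ and $(t-1)\Delta\le S$;
\item $S+2t\Delta\ge(3+\kappa)N$ and $t\ge1/\gamma$.
\end{enumerate}
If $G$ has $k$ disjoint cliques covering at least $kt$ vertices, then $G$ contains $kK_t$.
\end{lem}

\begin{proof}
Choose $\gamma\ll\eta\ll\rho\ll\kappa$ with $1/\rho$ an integer. We first show that $\bd(v)$ is close to $0$ or to $\Delta$ for almost all $v$.

Let $T$ be a copy of $K_t$ maximizing $\bd(T)$, and let $R$ be the set of common neighbors of $T$. Then $|V(G)\setminus R|\le S$, so $|R|\ge\kappa N$. Under (d1), let $q=2$, $Y=\emptyset$ and $d=\min_{v\in T}\bd(v)$. Under (d2), let $q=3$, let $Y$ consist of the $\lfloor\Delta\rfloor+1$ vertices of $R$ with the largest values of $\bd$, and let $d=\min_{v\in Y}\bd(v)$. In both cases $|Y|\le8\gamma N$. By the choice of $T$, we have $\bd\ge d$ on $T$ and $\bd\le d$ on $R\setminus Y$.

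For $w\notin R$, let $T_w$ be the set of non-neighbors of $w$ in $T$. We claim that
\begin{equation}\label{eq:local}
\bd(w)-d\le\sum_{v\in T_w}\max\Big\{\bd(v)-d,\ \frac{\Delta-d}q\Big\}.
\end{equation}
This is clear if $|T_w|\ge q$. If $|T_w|=1$, compare $T$ with the clique $(T\setminus T_w)\cup\{w\}$. If $|T_w|=2<q$, then $w$ has a neighbor $w'\in Y$, and we compare $T$ with $(T\setminus T_w)\cup\{w,w'\}$. This proves~\eqref{eq:local}.

For $d\le x\le\Delta$ we have
\[
x\max\Big\{x-d,\ \frac{\Delta-d}q\Big\}\le x\Big(\Delta-\frac dq\Big)-\frac{q-1}qd\Delta,
\]
since the left side is convex and equality holds at both ends. Each $v\in T$ lies in $\bd(v)$ of the sets $T_w$. Summing~\eqref{eq:local} therefore gives
\[
\bd(V(G))\le\Delta S+|Y|\Delta-\frac dq\big(S+(q-1)t\Delta-qN\big)\le\Delta S+8\gamma N\Delta-\frac{\kappa dN}3.
\]
By (c), $d\le33\gamma\Delta/\kappa$. With $\xi=44\gamma/\kappa$, it follows that
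\[
\bd(R)\le\xi N\Delta\quad\text{and}\quad\bd(V(G)\setminus R)\ge\Delta S-\xi N\Delta.
\]
In particular, $|V(G)\setminus R|\ge S-\xi N$ and $\sum_{v\notin R}(\Delta-\bd(v))\le\xi N\Delta$. Let $X=\{v\in R:\bd(v)\le\eta\Delta\}$. Let $Z$ be the set of vertices $v\notin R$ that have $\bd(v)\ge(1-\eta)\Delta$ and at most $\eta\Delta$ non-neighbors in $R$. At most $3\xi N/\eta$ vertices lie outside $X\cup Z$, so
\begin{equation}\label{eq:XZ}
|X|+|Z|\ge(1-\eta)N,\qquad|Z|\ge S-\eta N,\qquad|X|\ge\kappa N/2.
\end{equation}

Suppose that $G$ is $kK_t$-free. Take $\cA$ and $\cB$ from Fact~\ref{fact:cut}, let $A=\bigcup\cA$, and let $W\in\cA$ have fewer than $t$ vertices. We next show that $|A|\ge\kappa N/4$. Every vertex outside $A$ has a non-neighbor in $W$, so under (d1) we have $N-|A|\le(t-1)\Delta\le S$, as required.

Assume (d2) and $|A|<\kappa N/4$. Then at least $\kappa N/4$ vertices of $X$ have a non-neighbor in $W$. Splitting $W$ into $1/\rho$ sets, we find $W'\subseteq W$ with $|W'|\le2\rho t$ such that at least $\rho\kappa N/4$ vertices of $X$ have a non-neighbor in $W'$. Enlarge the clique $W'$ by vertices of $Z$ until it has $t$ vertices or no vertex of $Z$ can be added. Then complete it to a copy $T_1$ of $K_t$ by vertices of $X$. This is possible because at any time at most $(2\rho+\eta)t\Delta<|X|$ vertices of $X$ are excluded. If we reached $t$ vertices in the first stage, then $\bd(T_1)\ge(1-2\rho)(1-\eta)t\Delta>S$. Otherwise every vertex of $Z$ has a non-neighbor in $T_1$, and $\bd(T_1)\ge|Z|+\rho\kappa N/4>S$. Both contradict (a).

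Thus $|\cA|\ge|A|/t\ge\kappa\Delta/16>\eta\Delta$. Every vertex outside $A$ has at least $|\cA|$ non-neighbors in $A$, so $X\subseteq A$. As $\cB\ne\emptyset$, there is a copy of $K_t$ outside $A$; let $T_2$ be one that maximizes $\bd(T_2)$. Some vertex $v\in T_2$ has $\bd(v)\le S/t<(1-\eta)\Delta$. Hence every vertex of $Z\setminus A$ has a non-neighbor in $T_2$, for otherwise it could replace $v$. Counting non-neighbors inside and outside $A$, we obtain
\[
\bd(T_2)\ge t|\cA|+|Z\setminus A|\ge|A|+|Z\setminus A|\ge|X|+|Z|>S
\]
by~\eqref{eq:XZ}. This contradicts (a).
\end{proof}

\subsection{Proof of Cases 1--3}\label{sec:cases}
Let $G$ be a $kK_t$-free spanning subgraph of $K$. In each case we delete $x<m$ single vertices and $y$ disjoint copies of $K_t$, and call the remaining graph $G'$. We write $k'=k-y\ge1$ and $m'=m-x$. Then $G'$ is $k'K_t$-free and has $k't+m'-1$ vertices. The function $\phi'_j$ refers to the host $K[V(G')]$.

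\medskip
\noindent\textbf{Case 1.}
Let $\theta=\delta/100$ and $\epsilon\ll\theta$. Note that $k\le\epsilon n$ and $m\le2\epsilon n$. Fact~\ref{fact:phi}(a) with $j=\lceil m/k\rceil$ gives
\begin{equation}\label{eq:sparse}
\Phi(k,m)\le k(2m+k)\le5\epsilon kn.
\end{equation}

\begin{clm}\label{clm:ext}
Let $F$ be a subgraph of $K$ with $|F|\ge(1-\theta)n$ and $h(F)<\Phi(k,m)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every clique of $F$ with at most $t$ vertices that meets at most $2\theta n$ holes lies in a copy of $K_t$.
\item If $m$ vertices of $F$ each meet more than $\theta n$ holes, then $m\le4k/(\theta t)$.
\end{enumerate}
\end{clm}

\begin{proof}
By~\eqref{eq:sparse}, all but at most $\theta n$ vertices meet at most $\theta n/t$ holes. We extend the clique greedily by such vertices. In each step at most $tn_1+2\theta n+\theta n+\theta n<|F|$ vertices are excluded, which proves (a). In (b) we have $m\theta n/2\le k(2m+k)$. As $2k\le\theta n/4$, this gives $m\le4k^2/(\theta n)\le4k/(\theta t)$.
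\end{proof}

Applied to a graph attaining $\Psi(m)$, the claim shows that $\Psi(m)<\Phi(k,m)$ is possible only if $m\le400k/(\delta t)$, as stated in the theorem.

Suppose that $h(G)<\min\{\Phi(k,m),\Psi(m)\}$. As long as some copy of $K_t$ meets more than $\theta n$ holes of the current graph, delete its vertices. Let $G_1$ be the resulting graph. By~\eqref{eq:sparse}, the number of deleted copies is $y\le\theta k/2$, so $k't\ge(1-\theta)n$ and $n_1\le(1-\delta/2)k'$. Let $M$ be the set of vertices that meet more than $\theta n$ holes of $G_1$. None of them lies in a copy of $K_t$ in $G_1$.

Suppose that $|M|\ge m$. Then $tm\le4k/\theta\le\theta n$ by Claim~\ref{clm:ext}(b). Fix $m$ vertices of $M$, and restore the $ty$ deleted vertices with all their edges in $K$ except those to the fixed vertices. This shows that $\Psi(m)\le h(G_1)+ytm\le h(G)$, a contradiction. So $x:=|M|<m$, and $G':=G_1-M$ satisfies
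\[
h(G')\le h(G)-(x+y)\theta n/2.
\]

We claim that $G'$ has $k'$ disjoint cliques covering at least $k't$ vertices. Otherwise Theorem~\ref{thm:cover} gives $j\le t-1$ with $\phi'_j(m'+jk')\le h(G')$. By Fact~\ref{fact:phi}(a) the left side is at least $jk'(k'-n_1)/2\ge\delta jk^2/8$. Hence $jk\le40\epsilon n/\delta$, and so $m+jk\le\theta n/2$. Now Fact~\ref{fact:phi}(b) gives $\phi_j(m+jk)\le h(G)$, a contradiction.

Next, every clique of $G'$ with at most $t$ vertices meets at most $\theta n$ holes of $G'$. Indeed, this holds for single vertices and for copies of $K_t$. A minimal counterexample would meet at most $2\theta n$ holes, and would therefore lie in a copy of $K_t$ by Claim~\ref{clm:ext}(a).

Apply Fact~\ref{fact:cut} to $G'$, and shrink each member of $\cB$ to exactly $t$ vertices. Let $a=|\cA|$ and $b=|\cB|$, so that $a+b=k'$. Let $\alpha_i$ and $\beta_i$ be the proportions of members of $\cA$ and of $\cB$ that meet $V_i$. Since $a\alpha_i+b\beta_i\le n_1\le(1-\delta/2)k'$, we have $\min\{\alpha_i,\beta_i\}\le1-\delta/2$. Therefore
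\[
2\alpha_i\beta_i\le\min\{\alpha_i,\beta_i\}+(1-\delta/2)\max\{\alpha_i,\beta_i\}\le(1-\delta/4)(\alpha_i+\beta_i),
\]
and $\sum_i\alpha_i\beta_i\le(1-\delta/4)t$. A vertex $v\in\bigcup\cB$ has a non-neighbor in each $Q\in\cA$, and this gives a hole unless $Q$ meets the part of $v$. So there are at least $ab(t-\sum_i\alpha_i\beta_i)\ge\delta abt/4$ holes between $\bigcup\cA$ and $\bigcup\cB$. Some member of $\cA\cup\cB$ then meets at least $\delta t\max\{a,b\}/4\ge\delta k't/8>\theta n$ holes. This contradiction completes Case~1.

\medskip
\noindent\textbf{The common part of Cases 2 and 3.}
In Case~2, choose $\epsilon\ll\beta\ll\gamma\ll\kappa\ll\delta,\epsilon^*$, let
\[
c=2k\quad\text{and}\quad s=2u,
\]
and suppose that $h(G)<\Phi(k,m)$. Here $J:=u/k$ satisfies $\epsilon^*t\le J\le(1-2\delta)t$. In Case~3, choose $\epsilon=\epsilon_t\ll\beta\ll\gamma\ll\kappa\ll1/t$, let
\[
c=\frac{n-k}{t-1}\quad\text{and}\quad s=n-k,
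\]
and suppose that $h(G)<\phi_{t-1}(n-k+1)$. In each case a contradiction proves all the assertions of the theorem.

In both cases $f:=f(k,u)=cs/2$, and
\[
n/t\le c\le2n/t,\qquad\kappa n\le s\le n,\qquad1\le n_1\le\sqrt\epsilon\,n/t.
\]
In particular $n\le n_1n\le\beta^2f$. Fact~\ref{fact:phi}(a) gives $h(G)\le(s+k+1)^2/(2J)$ in Case~2, by taking $j=\lceil J\rceil$, and $h(G)\le(s+1)^2/(2t-2)$ in Case~3. Thus
\begin{equation}\label{eq:upper}
\be(G)\le h(G)+n_1n/2\le(1+\beta^2)f.
\end{equation}

Let $\Delta=(1+\gamma)c$ and $S=(1+\gamma)s$. Repeatedly delete a vertex $v$ with $\bd(v)>\Delta$ or a copy $T$ of $K_t$ with $\bd(T)>S$, where $\bd$ refers to the current graph. Let $x$ and $y$ count the two kinds of steps, and let $L=xc+ys$. We stop when no step is possible or when $L\ge\beta f$. A step removes at least $\Delta-n_1$ or $S-tn_1$ holes, respectively. So the final graph $G'$ satisfies
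\begin{equation}\label{eq:gain}
\be(G)-\be(G')\ge h(G)-h(G')\ge(1+\gamma/2)L.
\end{equation}

We have $L\le2\beta f$, so $x\le\beta s$, $y\le\beta c$ and $N:=|G'|\ge(1-3\beta)n$. The pair $(k',u-x)$ therefore lies in the same range of the definition of $f$ as $(k,u)$, and in either range $f(k',u-x)\ge f-L$. By Lemma~\ref{lem:crude}, \eqref{eq:upper} and~\eqref{eq:gain},
\[
(1-\beta^2)f-L\le\be(G')\le(1+\beta^2)f-(1+\gamma/2)L.
\]
Hence $L\le4\beta^2f/\gamma<\beta f$, and we stopped because no step was possible. So $G'$ satisfies condition (a) of Lemma~\ref{lem:balance}. It also satisfies (c), since
\[
\bd(V(G'))\ge2\be(G')\ge(1-2\beta)cs\ge(1-3\gamma)\Delta S.
\]

\medskip
\noindent\textbf{Case 2.}
We have $s\le(1-2\delta)n$, $(1+2\delta)n\le tc\le2n$ and $s+2tc\ge(3+2\delta)n$. So conditions (b) and (d2) of Lemma~\ref{lem:balance} hold as well, and no $k'$ disjoint cliques of $G'$ cover $k't$ vertices. By Theorem~\ref{thm:cover}, there is $j\le t-1$ with $\phi'_j(m'+jk')\le h(G')$.

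Since $m'+jk'\ge(1-2\beta)(u+jk)$, Fact~\ref{fact:phi}(a) and~\eqref{eq:upper} give
\[
\Big(1+\frac{(J-j)^2}{4jJ}\Big)f=\frac{(u+jk)^2}{2j}\le(1+5\beta)f.
\]
Thus $|j-J|\le\gamma J/4$, which yields $k+m/j\le(1+\gamma/2)c$ and $m+jk\le(1+\gamma/2)s$. By Fact~\ref{fact:phi}(b) and~\eqref{eq:gain},
\[
\Phi(k,m)\le\phi_j(m+jk)\le h(G')+(1+\gamma/2)L\le h(G),
\]
a contradiction.

\medskip
\noindent\textbf{Case 3.}
Fact~\ref{fact:phi}(b) with $j=t-1$ and~\eqref{eq:gain} give $h(G')<\phi'_{t-1}(N-k'+1)$. By Theorem~\ref{thm:key}, $G'$ has a partition $\cR$ into $\lfloor\Delta\rfloor$ cliques, some possibly empty, with $C_{t-1}(\cR)\le N-k'$. Equivalently,
\begin{equation}\label{eq:excess}
\sum_{R\in\cR}(|R|-t+1)^+\ge k'.
\end{equation}
Among all partitions into $\lfloor\Delta\rfloor$ cliques that satisfy~\eqref{eq:excess}, choose $\cR$ to minimize $\sum|R|^2$. Fewer than $k'$ of its members have at least $t$ vertices, because $G'$ is $k'K_t$-free. Since $N-k'=s-x-(t-1)y\ge(1-2\beta)(t-1)c$, we also have
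\begin{equation}\label{eq:long}
N-k'-(t-2)\Delta\ge(1-t\gamma)c\ge k.
\end{equation}

First assume that $k\ge c/(2t)$, so that $k\ge n/(2t^2)$. The $k'$ largest members of $\cR$ cover at least $k't$ vertices. Indeed, if each of them has at least $t-1$ vertices, this follows from~\eqref{eq:excess}. Otherwise they cover at least $N-(t-2)(\Delta-k')\ge k't$ vertices by~\eqref{eq:long}. Moreover,
\[
s=n-k,\qquad tc=n+\frac{n-kt}{t-1},\qquad s+tc=2n+\frac{n-(2t-1)k}{t-1}\ge2n+\frac kt,
\]
and $(t-1)\Delta=S$. So conditions (b) and (d1) hold, and Lemma~\ref{lem:balance} gives a copy of $k'K_t$ in $G'$, a contradiction.

Now assume that $k<c/(2t)$. By~\eqref{eq:excess}, some $Q\in\cR$ has more than $t$ vertices. Call $R\in\cR$ a \emph{receiver} if $|R|=t-1$, or if $|R|<t-1$ and~\eqref{eq:excess} is strict. Moving a vertex from $Q$ to a receiver would preserve~\eqref{eq:excess} and decrease $\sum|R|^2$. Hence every vertex of $Q$ has a non-neighbor in every receiver.

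If~\eqref{eq:excess} is strict, there are at least $\lfloor\Delta\rfloor-k$ receivers. Otherwise $C_{t-1}(\cR)=N-k'$, so at least $N-k'-(t-2)\Delta$ members have at least $t-1$ vertices. By~\eqref{eq:long}, in either case there are at least $(1-t\gamma)c-k$ receivers. Any $t$-subset $T$ of $Q$ therefore has
\[
\bd(T)\ge\big(t-\tfrac12-t^2\gamma\big)c>(1+\gamma)(t-1)c=S,
\]
a contradiction. This proves Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

For perfect packings the answer in Theorem~\ref{thm:main} is particularly simple. Let $n=kt$. If $j$ sets have total size $jk+1$, one of them has at least $k+1$ vertices, so $\Phi(k,1)=\phi_1(k+1)$. Applying Theorem~\ref{thm:BES} to the neighborhood of a vertex that lies in no $K_t$ gives $\Psi(1)=n_t+\dots+n_r$. Hence, if $n_1\le(1-\delta)k$ and $t$ is large,
\[
\ex(K,kK_t)=e(K)-\min\{\phi_1(k+1),\ n_t+\dots+n_r\}.
\]

Theorem~\ref{thm:cover} holds for all parameters, but Theorem~\ref{thm:main} does not settle Problem~\ref{prob} in full. It leaves open the range $kt>n/2$ for small $t$, most values of $k$ when the host has few parts, and the interval $n/2<kt<(1/2+\delta)n$.

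In this interval the formula itself can fail, because of a construction from~\cite{ABHP,HHLZ}. Take the balanced complete $(t-1)$-partite graph on $n$ vertices and add a clique on $2k-1$ vertices inside one class. Every copy of $K_t$ uses two vertices of this clique, so the graph is $kK_t$-free. Let $K=K_n$ and $n=(2t-2)k+z$, where $z/k$ is a small positive constant and $n$ is large. This graph has
\[
2(t-2)k^2+2kz+\frac{z^2}{2(t-1)}+O(n)
\]
holes. The value of $\Phi(k,m)$ is given by the same expression with $z^2/(2t-4)$ in place of $z^2/(2t-2)$, and $\Psi(m)$ is larger still by~\cite{ABHP2}.

In all three constructions, every copy of $K_t$ is forced to take many vertices from a small set. We expect that an extremal graph of this kind always exists.

\begin{conj}
Let $K$ be a complete multipartite graph on $n\ge kt$ vertices. Then there are $i\in[t]$, a set $X$ of $ik-1$ vertices and a subgraph $G$ of $K$ with $\ex(K,kK_t)$ edges such that every copy of $K_t$ in $G$ has at least $i$ vertices in $X$.
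\end{conj}

\end{document}
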